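# A direct proof of the character formula for minimally supported modules over quantized Gieseker varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the character formula of Etingof, Krylov, Losev and Simental in full generality, without Cherednik algebras. Direct images from nilpotent orbits have characters given by Cauchy's determinant, and they correspond to monomial symmetric functions. Local cohomology of the Fourier transform shows that the involution $\omega$ permutes the classes of simple modules. Triangularity then forces these classes to be Schur functions.

## 1. The theorem

Fix positive integers $m,n,r$. Put $c=m/n$, $d=\gcd(m,n)$, $m_0=m/d$ and $n_0=n/d$. Let $G=\mathrm{GL}_n(\mathbb C)$ act on $\mathfrak g=\mathfrak{sl}_n$. We identify $\mathfrak g^*$ with $\mathfrak g$ by the trace form, and D-modules on $\mathfrak g$ with their global sections.

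A *$c$-module* is a holonomic D-module on $\mathfrak g$ with a compatible rational $G$-action whose differential is $\xi\mapsto \xi_{\mathfrak g}-c\operatorname{tr}\xi$. Here $\xi_{\mathfrak g}$ is the vector field of $\xi$. Let $\mathcal C$ be the category of $c$-modules supported on the nilpotent cone. Its simple objects $M_\lambda$ are indexed by $\lambda\vdash d$, and the support of $M_\lambda$ is the closure of the orbit of Jordan type $n_0\lambda$ (see §2).

The quantized Gieseker algebra $\overline{\mathcal A}_c(n,r)$ is the quantum Hamiltonian reduction of $D(\mathfrak g\oplus\operatorname{Hom}(\mathbb C^n,\mathbb C^r))$ by $G$ at $c\operatorname{tr}$. The minimally supported modules of [EKLS] are, by definition,
$$
\overline L_{c,r}(n_0\lambda)=\big(M_\lambda\otimes\mathbb C[\operatorname{Hom}(\mathbb C^n,\mathbb C^r)]\big)^G .
$$
They carry an action of $\mathrm{GL}_r$. They are graded by the symmetrized Euler operator $\mathbf h=\frac12\sum_j(x_j\partial_j+\partial_jx_j)$ of $\mathfrak g$.

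We write $s_\beta,\mathsf m_\beta,p_\beta,h_k$ for the Schur, monomial, power sum and complete symmetric functions [Mac], and $\langle\, ,\rangle$ for the Hall product. Square brackets after a symmetric function denote plethysm. Let $\kappa(\beta)$ be the sum of the contents of $\beta$, and let $W_r(\nu)$ be the irreducible $\mathrm{GL}_r$-module of highest weight $\nu$. Put
$$
t=q^{-1},\qquad \varepsilon=q^{1/2}-q^{-1/2},\qquad [k]_q=(q^{k/2}-q^{-k/2})/\varepsilon .
$$

**Theorem** ([EKLS, Theorems 1.4 and 1.2]).

(1) *For every $\lambda\vdash d$, write $s_\lambda[p_{m_0}]=\sum_\beta c^\beta_{\lambda,m_0}s_\beta$. The $q$-graded $\mathrm{GL}_r$-character of $\overline L_{c,r}(n_0\lambda)$ is*
$$
(1-q^{-1})\sum_{\substack{\nu,\beta\vdash m\\ \ell(\nu)\le\min(n,r)}}
c^\beta_{\lambda,m_0}\,q^{-\frac{m-1}2+\frac nm\kappa(\beta)}
\Big\langle s_\beta\Big[\frac X{1-q^{-1}}\Big],s_\nu\Big\rangle\,[W_r(\nu)^*].
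$$

(2) *If $d=1$, this module is simple of dimension $\frac1n\binom{nr+m-1}{m}$, and its character is*
$$
\frac1{[n]_q}\sum_{\substack{\nu\vdash m\\ \ell(\nu)\le\min(n,r)}}
s_\nu\big(q^{\frac{1-n}2},\dots,q^{\frac{n-1}2}\big)[W_r(\nu)^*].
$$

The module in (2) is therefore the unique finite-dimensional simple module of [Lo, Theorem 1.2].

### Previous proofs

The proof in [EKLS] introduces a matrix version of the rational Cherednik algebra, proves a Morita equivalence, and then invokes two substantial results.

- Calaque, Enriquez and Etingof [CEE, §9] identify $(M_\lambda\otimes(\mathbb C^n)^{\otimes m})^G$ with a specific simple Cherednik module.
- Etingof, Gorsky and Losev [EGL, Theorem 1.4] compute the character of that module. They use the Rouquier–Losev equivalence of category $\mathcal O$ with modules over a $q$-Schur algebra, and the quantum Frobenius. For $d=1$ the character is due to Berest, Etingof and Ginzburg [BEG].

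The D-module character formulas in [BG, §6] and [EGL, Theorem 1.7] also go through Cherednik algebras. More recently, Ma [Ma] for $d=1$, and Boixeda Alvarez, Hameister and Ma [BHM] in general, obtained finer bigraded formulas using Hodge modules and shuffle algebras.

### What is new

The contribution is the proof. It uses none of the character results above, and no Cherednik algebras, quantum groups, Hodge theory, decomposition theorem or Springer correspondence. Its inputs are textbook facts about D-modules, homogeneous bundles, local cohomology and symmetric functions. Part (2) needs only the first step of §3. The other results of [EKLS], on localization and on highest-weight labels, are neither used nor reproved.

Several ideas have precedents. Raicu [Ra] computes characters of equivariant D-modules from Euler characteristics of direct images. Achar and Mautner [AM] study Fourier transform followed by restriction to the nilpotent cone. The idea that minimal support forces the Cohen–Macaulay property is from [EGL, §3]. The pole argument of Lemma 3 is in the spirit of [BEG], and the slice argument of Proposition 4 is a form of Harish-Chandra descent.

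## 2. Preliminaries

We use Kashiwara's equivalence and minimal extensions. We also use that holonomic modules have finite length and are preserved by direct images, localization and Fourier transform [HTT, §1.6 and Chapter 3].

### Simple objects

Let $x$ be nilpotent with Jordan blocks $b_1,\dots,b_\ell$. Include it in an $\mathfrak{sl}_2$-triple preserving the blocks, with neutral element $\eta$, so that $[\eta,x]=2x$. The centralizer $G_x$ is connected. It is the semidirect product of a unipotent group, with Lie algebra $\mathfrak u$, and the centralizer $R$ of the triple. The group $R$ is a product of general linear groups, one for each block size. Its maximal torus scales the $i$-th block by $z_i$.

A twisted equivariant connection on $G/G_x$ is the same as a representation of $G_x$ on which $\operatorname{Lie}G_x$ acts by $-c\operatorname{tr}$. A nonzero one exists exactly when all $a_i:=cb_i$ are integers, that is, when
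$$
b=n_0\mu,\qquad a=m_0\mu\qquad\text{for some }\mu\vdash d .
$$
The only irreducible one is then the character with weight $z^{-a}$. Call the resulting connection $\mathcal L_\mu$. The minimal extensions $M_\mu$ of the $\mathcal L_\mu$ are the simple objects of $\mathcal C$. For a product of general linear groups, the same argument shows that the simple objects are external products of these.

Let $\tau\in\mathbb C^\times$ act on $\mathfrak g$ by $\tau^{-2}$. The stabilizer of $x$ in $G\times\mathbb C^\times$ is $G_x\rtimes\{(\tau^\eta,\tau)\}$. Since $\operatorname{tr}\eta=0$, the connection $\mathcal L_\mu$ is also $\mathbb C^\times$-equivariant, without twist, and $(\tau^\eta,\tau)$ acts trivially on its fibre at $x$. On $M_\mu$ and on the direct images of $\mathcal L_\mu$ we therefore have
$$
q^{\mathbf h}=q^{(n^2-1)/2}\cdot(\text{action of }\tau),\qquad q=\tau^2. \tag{1}
$$
By finite length, every object of $\mathcal C$ is graded by generalized $\mathbf h$-eigenspaces, with degrees in $\frac12\mathbb Z$.

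### Characters

For a finite-dimensional $G$-module $V$, put $M_V=(M\otimes V)^G$. This is exact in $M$. We write points of $T^*\mathfrak g$ as pairs $(x,y)$. By equivariance, $[x,y]=0$ on the characteristic variety $\operatorname{Ch}M$ of any $c$-module.

**Lemma 1.** *For $M\in\mathcal C$, the space $M_V$ is finitely generated over the algebra $\mathbb C[\partial]^G$ of invariant constant coefficient operators. If $y$ is nilpotent on all of $\operatorname{Ch}M$, then $M_V$ is finite-dimensional.*

*Proof.* Choose a $G$-stable good filtration. By Hilbert's theorem, $(\operatorname{gr}M\otimes V)^G$ is finitely generated over $\mathbb C[\mathfrak g\times\mathfrak g]^G$. On $\operatorname{Ch}M$ the matrices $x,y$ are simultaneously triangularizable and $x$ is nilpotent. So every invariant $F$ satisfies $F(x,y)=F(0,y)$ there. The kernel of $F\mapsto F(0,y)$ thus acts nilpotently, which gives the first claim. If $y$ is nilpotent too, all invariants without constant term act nilpotently. ∎

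The graded dimension $\dim_qM_V$ is therefore a rational function of $q^{1/2}$, expanded in powers of $q^{-1/2}$. Let $V_\nu$ be the Schur functor of $\mathbb C^n$, which is zero if $\ell(\nu)>n$. Let $\Lambda_d$ be the group of integral symmetric functions of degree $d$. For $M\in\mathcal C$ and $f\in\Lambda_d$, define
$$
\operatorname{ch}M=\sum_{\nu\vdash m}\dim_q(M_{V_\nu})\,s_\nu[X],
\qquad
\Psi(f)=\varepsilon\sum_{\beta\vdash m}\langle f[p_{m_0}],s_\beta\rangle\,q^{\kappa(\beta)/c}\,s_\beta[X/\varepsilon].
$$
Here $p_k[X/\varepsilon]=p_k/(q^{k/2}-q^{-k/2})$. Cauchy's decomposition gives
$$
\overline L_{c,r}(n_0\lambda)=\bigoplus_{\nu\vdash m,\ \ell(\nu)\le\min(n,r)}(M_\lambda)_{V_\nu}\otimes W_r(\nu)^*. \tag{2}
$$
Also $\varepsilon s_\beta[X/\varepsilon]=(1-t)t^{(m-1)/2}s_\beta[X/(1-t)]$. So part (1) of the theorem follows from
$$
\operatorname{ch}M_\lambda=\Psi(s_\lambda). \tag{3}
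$$

The map $\Psi$ is injective, because the $s_\beta[X/\varepsilon]$ are linearly independent. Let $\omega$ be the involution $s_\lambda\mapsto s_{\lambda'}$. Then
$$
\Psi(f)\big|_{q\mapsto q^{-1}}=(-1)^{d-1}\Psi(\omega f). \tag{4}
$$
Indeed, inverting $q$ negates $\varepsilon$, and $\kappa(\beta')=-\kappa(\beta)$. The substitution $p_k\mapsto-p_k$ sends $s_\beta$ to $(-1)^{|\beta|}s_{\beta'}$ and commutes with $f\mapsto f[p_{m_0}]$. So the left side of (4) is $-\Psi(f[-X])$.

## 3. The contribution of one orbit

Let $O$ be the orbit of type $n_0\mu$ and put $U=\mathfrak g\setminus(\overline O\setminus O)$. Let $\mathcal K$ be the D-module direct image of $\mathcal L_\mu$ under the closed embedding $O\subset U$. The modules $H^p(U,\mathcal K)$ lie in $\mathcal C$. Put
$$
J_\mu=\sum_p(-1)^p[H^p(U,\mathcal K)]\in K_0(\mathcal C).
$$
Restriction to $U$ shows that
$$
J_\mu\in[M_\mu]+\sum_{\nu<\mu}\mathbb Z[M_\nu], \tag{5}
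$$
where $<$ is the dominance order, which is also the closure order on orbits.

**Proposition 2.** $\operatorname{ch}J_\mu=\Psi(\mathsf m_\mu)$.

*Proof.* **Step 1: a determinant.** Take $x\in O$, with $b,a,R,\mathfrak u$ as in §2. Let $N=\mathfrak g/[\mathfrak g,x]$ be the normal space. Filter $\mathcal K$ by the order of normal derivatives. The quotients are the homogeneous bundles on $O$ with fibres
$$
E_j=z^{-a}\otimes\det N\otimes S^jN,\qquad j\ge0 .
$$
For a homogeneous bundle $\mathcal E$ with fibre $E$, we have
$$
(H^p(O,\mathcal E)\otimes V)^G=H^p(G_x,E\otimes V)=H^p(\mathfrak u,E\otimes V)^R .
$$
The first equality is Shapiro's lemma. The second holds because $R$ is reductive and a unipotent group has the same cohomology as its Lie algebra [Ho]. On the right, $\tau$ acts through $(\tau^\eta,\tau)$.

By (1), $\dim_q(J_\mu)_V$ is thus $q^{(n^2-1)/2}$ times the trace of $(\tau^\eta,\tau)$ on
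$$
\sum_{p,j}(-1)^p\big(\textstyle\bigwedge^p\mathfrak u^*\otimes E_j\otimes V\big)^R .
$$
Only finitely many $j$ contribute to each degree, because all weights of $N$, listed next, have positive degree in $t$.

The character of $\mathbb C^n$ is $Z=\sum_i z_i[b_i]_q$. By the Clebsch–Gordan rule, the weights of $(\operatorname{Lie}G_x)^*=\mathfrak{gl}_n/[\mathfrak{gl}_n,x]$ under conjugation are
$$
t^kz_i/z_j,\qquad 1\le i,j\le\ell,\qquad k=\tfrac{|b_i-b_j|}2,\ \tfrac{|b_i-b_j|}2+1,\ \dots,\ \tfrac{b_i+b_j}2-1 .
$$
Those with $k>0$ are the weights of $\mathfrak u^*$. Those with $k=0$ and $i\ne j$ are the roots of $R$. To get the weights of $N$, delete one weight $1$ and multiply the others by $t$.

The list has $\delta=\sum_{i,j}\min(b_i,b_j)$ members, and the sum of $2k+1$ over the list is $n^2$. Hence $q^{(n^2-1)/2}\det N=t^{(\delta-1)/2}$.

Let $\gamma$ be the order of the Weyl group of $R$. It is the product of the factorials of the multiplicities of the parts of $\mu$. Apply Weyl's integration formula for $R$. For each $(i,j)$ the product over $k$ telescopes, leaving
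$$
\dim_q(J_\mu)_{V_\nu}=\frac{t^{(\delta-1)/2}(1-t)}{\gamma}\,[z^a]\ s_\nu[Z]\,
\frac{\prod_{i\ne j}\big(1-t^{|b_i-b_j|/2}z_i/z_j\big)}{\prod_{i,j}\big(1-t^{(b_i+b_j)/2}z_i/z_j\big)} .
$$
Here $[z^a]$ extracts a coefficient after expansion in $t$. Put
$$
w_i=z_iq^{b_i/2},\qquad u_i=z_iq^{-b_i/2},\qquad
\Delta=\det\Big(\frac1{1-u_i/w_j}\Big).
$$
Cauchy's determinant formula says that
$$
\Delta=\frac{\prod_{i<j}(u_i-u_j)(w_i^{-1}-w_j^{-1})}{\prod_{i,j}(1-u_i/w_j)} .
$$
The $(i,j)$ factor of its numerator equals
$$
t^{\min(b_i,b_j)}\big(1-t^{|b_i-b_j|/2}z_i/z_j\big)\big(1-t^{|b_i-b_j|/2}z_j/z_i\big).
$$
Since $\delta/2=n/2+\sum_{i<j}\min(b_i,b_j)$, summing over $\nu$ gives
$$
\operatorname{ch}J_\mu=\frac\varepsilon\gamma\,[z^a]\ t^{n/2}\Delta\,h_m[ZX]. \tag{6}
$$
For the regular orbit we have $\ell=1$, and this reads
$$
\operatorname{ch}J_{(d)}=h_m\big[[n]_qX\big]\big/[n]_q. \tag{7}
$$

Write $w-u$ for the virtual alphabet $\sum_i(w_i-u_i)$. Then $Z=(w-u)/\varepsilon$, so $h_m[ZX]=\sum_\beta s_\beta[w-u]s_\beta[X/\varepsilon]$. Since $\mathsf m_\mu[p_{m_0}]=\mathsf m_a$, it remains to prove
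$$
[z^a]\ t^{n/2}\Delta\,s_\beta[w-u]=\gamma\,q^{\kappa(\beta)/c}\langle\mathsf m_a,s_\beta\rangle
\qquad(\beta\vdash m). \tag{8}
$$

**Step 2: the coefficient.** Use the semi-infinite wedge space on vectors $e_k$, $k\in\mathbb Z$, and put
$$
|\beta\rangle=e_{\beta_1}\wedge e_{\beta_2-1}\wedge e_{\beta_3-2}\wedge\cdots .
$$
For a single variable $\zeta$, let $\psi(\zeta)$ be wedging with $\sum_k\zeta^ke_k$. Let $\psi^*(\zeta)$ be contraction with the functional $e_k\mapsto\zeta^{-k}$. Treating $u_i,w_i$ as independent variables and expanding in the $u_i$, we have
$$
v:=\psi(w_1)\cdots\psi(w_\ell)\psi^*(u_\ell)\cdots\psi^*(u_1)|\varnothing\rangle
=\Delta\sum_\beta s_\beta[w-u]\,|\beta\rangle . \tag{9}
$$

This is a standard form of the boson–fermion correspondence [Kac, Chapter 14], and we recall its proof. Let $\Gamma$ be induced by $e_k\mapsto\sum_{j\ge0}h_j[X]e_{k-j}$, and put $H(\zeta)=\sum_jh_j[X]\zeta^j$. Directly from the definitions,
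$$
\Gamma|\varnothing\rangle=|\varnothing\rangle,\qquad
\Gamma\psi(\zeta)=H(\zeta)\psi(\zeta)\Gamma,\qquad
\Gamma\psi^*(\zeta)=H(\zeta)^{-1}\psi^*(\zeta)\Gamma .
$$
The coefficient of $|\varnothing\rangle$ in $v$ is $\det\big(\sum_{k\le0}(w_j/u_i)^k\big)=\Delta$. Its coefficient in $\Gamma v$ is therefore
$$
\Delta\prod_i H(w_i)/H(u_i)=\Delta\sum_\beta s_\beta[w-u]s_\beta[X].
$$
Its coefficient in $\Gamma|\beta\rangle$ is $s_\beta[X]$, by the Jacobi–Trudi identity. This proves (9).

Now substitute the values of $u_i,w_i$. A term of $[z^a]\,t^{n/2}v$ is obtained by choosing distinct factors $e_{k_1},\dots,e_{k_\ell}$ of $|\varnothing\rangle$ and replacing each $e_{k_i}$ by $e_{k_i+a_i}$. Its coefficient is a power of $q$ with exponent
$$
\sum_i\frac{b_i(2k_i+a_i-1)}2=\frac1c\sum_i\left[\binom{k_i+a_i}2-\binom{k_i}2\right].
$$
If the resulting wedge is $\pm|\beta\rangle$, this exponent is $\kappa(\beta)/c$, because
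$$
\kappa(\beta)=\sum_j\left[\binom{\beta_j-j+1}2-\binom{1-j}2\right].
$$

It remains to count these terms with signs. The lowest raised index is absent from the result, and $\ell(\beta)\le m$. So only the first $m$ factors can be raised. Identify wedges of $m$ factors with alternating polynomials in $X_1,\dots,X_m$, through $e_k\mapsto X^{k+m-1}$. Our operation then multiplies the Vandermonde determinant by
$$
\sum_{j_1,\dots,j_\ell\text{ distinct}}X_{j_1}^{a_1}\cdots X_{j_\ell}^{a_\ell}=\gamma\,\mathsf m_a .
$$
By the bialternant formula, the signed count is $\gamma\langle\mathsf m_a,s_\beta\rangle$. This proves (8). ∎

**Proof of Theorem (2).** If $d=1$, then $J_{(1)}=[M_{(1)}]$ by (5). So (2) and (7) give the stated character. The graded dimension is a series with nonnegative integer coefficients. It converges for $q>1$, and as $q\to1$ it tends to
$$
\tfrac1n\dim S^m(\mathbb C^n\otimes\mathbb C^{r*})=\tfrac1n\tbinom{nr+m-1}m .
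$$
This number is therefore the dimension.

For any $d$ and $\lambda$, the module $M_\lambda\otimes\mathbb C[\operatorname{Hom}(\mathbb C^n,\mathbb C^r)]$ is simple over the Weyl algebra. Any nonzero invariant vector can thus be sent to any other by a differential operator, and we may average that operator over $G$. Hence $\overline L_{c,r}(n_0\lambda)$ is simple whenever it is nonzero. ∎

From now on we **identify $K_0(\mathcal C)$ with $\Lambda_d$** by $J_\mu\mapsto\mathsf m_\mu$. Proposition 2, relation (5) and the triangularity of Schur functions give
$$
\operatorname{ch}M=\Psi([M]),\qquad [M_\lambda]\in s_\lambda+\sum_{\mu<\lambda}\mathbb Zs_\mu. \tag{10}
$$
We must show that $[M_\lambda]=s_\lambda$.

## 4. All nonzero objects have the same growth

**Lemma 3.** *If $0\ne M\in\mathcal C$ and $y$ is nilpotent on all of $\operatorname{Ch}M$, then $d=1$.*

*Proof.* Put $f=[M]\ne0$. By Lemma 1 and (10), the coefficients of $\Psi(f)$ are Laurent polynomials in $q^{1/2}$. By the definition of $\Psi$, the coefficient of $p_\rho$ has the form
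$$
\varepsilon\,g_\rho(q)\Big/\prod_i\big(q^{\rho_i/2}-q^{-\rho_i/2}\big),
$$
where $g_\rho(1)$ is the coefficient of $p_\rho$ in $f[p_{m_0}]$. There is no pole at $q=1$, so $g_\rho(1)=0$ whenever $\ell(\rho)>1$. Thus $f$ is a nonzero multiple of $p_d=\mathsf m_{(d)}$.

By (7), the coefficient of $p_m$ in $\Psi(p_d)$ is $[n]_{q^m}/(m[n]_q)$. If $d>1$, this has a pole where $q$ is a primitive $d$-th root of unity. ∎

Let $\widehat M$ be the Fourier transform of $M$. It is the twist of $M$ by $x_j\mapsto\partial_j$, $\partial_j\mapsto-x_j$, in orthonormal coordinates. This automorphism commutes with $G$, fixes each $\xi_{\mathfrak g}$ and negates $\mathbf h$. So $\widehat M$ is a $c$-module.

Put $A=\mathbb C[\mathfrak g]^G=\mathbb C[\operatorname{tr}x^2,\dots,\operatorname{tr}x^n]$. For $M\in\mathcal C$, Lemma 1 shows that $\widehat M_V$ is a finitely generated graded $A$-module, and
$$
\dim_q\widehat M_V=(\dim_qM_V)\big|_{q\mapsto q^{-1}}. \tag{11}
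$$
Its Krull dimension is the order of the pole of $\dim_qM_V$ at $q=1$.

We will use the theorem on non-characteristic restriction ([Kas, Theorem 4.7]; see also [HTT, §2.4]). Let $S$ be a smooth subvariety such that no nonzero conormal vector to $S$ lies in the characteristic variety of a given holonomic module. Then the restriction of the module to $S$ is holonomic. Its characteristic variety consists of the restrictions to $TS$ of the characteristic covectors based on $S$.

**Proposition 4.** *Let $0\ne M\in\mathcal C$. Then $\widehat M_V$ has Krull dimension at most $d-1$ for every $V$, with equality for some $V$.*

*Proof.* Let $Y=\operatorname{supp}\widehat M$, and let $\pi:\mathfrak g\to\operatorname{Spec}A$ be the quotient map. An invariant vanishing on $Y$ acts nilpotently on every $\widehat M_V$. The converse holds for a single $V$ if the isotypic components of the types in $V^*$ generate $\widehat M$ as a D-module. So it suffices to show that $\dim\pi(Y)=d-1$.

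Invariant constant coefficient operators without constant term act locally nilpotently on $\widehat M$. Hence
$$
(x,y)\in\operatorname{Ch}\widehat M\quad\Longrightarrow\quad [x,y]=0\ \text{ and $y$ is nilpotent}. \tag{12}
$$
Let $k$ be the largest number of distinct eigenvalues of a point of $Y$. It is attained on an open subset of $Y$, hence at a smooth point $x$. Let $\sigma$ be the semisimple part of $x$, with eigenvalues $\sigma_i$ of multiplicities $n_i$. Its centralizer in $G$ is $L=\prod_{i=1}^k\mathrm{GL}_{n_i}$. Its centralizer in $\mathfrak g$ is the orthogonal sum of $\mathfrak l'=\bigoplus_i\mathfrak{sl}_{n_i}$ and a centre $\mathfrak z$ of dimension $k-1$.

Let $S\subset\sigma+\mathfrak l'$ be the open set where different blocks have no common eigenvalue. It contains $x$. By (12), a characteristic covector based on $S$ is block diagonal and nilpotent, so it lies in $\mathfrak l'$.

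*We show that $\dim\pi(Y)=k-1$.* The inequality $\le$ is clear. By Kashiwara's equivalence, the conormal vectors to $Y$ at $x$ are characteristic. They therefore lie in $\mathfrak l'$, which gives $\mathfrak z\subset T_xY$. If $\zeta=(\zeta_i)\in\mathfrak z$ is killed by $d\pi_x$, then $\sum_i n_i\sigma_i^j\zeta_i=0$ for $0\le j<k$. So $\zeta=0$ by Vandermonde's determinant. This gives the inequality $\ge$.

*We show that $k=d$.* The trace form is nondegenerate on $\mathfrak l'$, so $S$ is non-characteristic. Thus $\widehat M|_S$ is a nonzero holonomic module with nilpotent characteristic covectors. It is $L$-equivariant with the same twist $c\operatorname{tr}$.

By maximality of $k$, each block of a point of $S\cap Y$ has only one eigenvalue. So $\widehat M|_S$ is supported on the translate by $\sigma$ of the nilpotent cone of $\mathfrak l'$. This set is closed in $\sigma+\mathfrak l'$ and contained in $S$. We may therefore extend by zero and translate to $\mathfrak l'$.

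By §2, a simple subquotient is an external product of simple $c$-modules supported on the nilpotent cones of the $\mathfrak{sl}_{n_i}$. In particular $cn_i\in\mathbb Z$. Each factor has nilpotent characteristic covectors. Lemma 3, applied to the pair $(cn_i,n_i)$, gives $\gcd(cn_i,n_i)=1$. Thus $n_i=n_0$ for all $i$, and $k=d$. ∎

## 5. Duality and the end of the proof

Let $\mathfrak m\subset A$ be the augmentation ideal, and let $B$ be a finitely generated graded $A$-module. We need three standard facts about local cohomology.

**(a)** $H^i_{\mathfrak m}(B)=0$ for $i>\dim B$ [BH, Theorem 3.5.7].

**(b)** The graded dual of $H^i_{\mathfrak m}(B)$ is, up to shift, $\operatorname{Ext}_A^{n-1-i}(B,A)$. This module is finitely generated of dimension at most $i$ [BH, Theorem 3.6.19 and Corollary 3.5.11]. So $\dim_qH^i_{\mathfrak m}(B)$ is rational, with a pole of order at most $i$ at $q=1$.

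**(c)** As rational functions, $\sum_i(-1)^i\dim_qH^i_{\mathfrak m}(B)=\dim_qB$. Indeed, both sides are additive, so a free resolution reduces this to $B=A$. There it follows from $1/(1-q^j)=-q^{-j}/(1-q^{-j})$.

**Proposition 5.** *For every $M\in\mathcal C$, the element $\omega[M]$ is the class of an object of $\mathcal C$.*

*Proof.* Compute $H^i=H^i_{\mathfrak m}(\widehat M)$ by the Čech complex of $\operatorname{tr}x^2,\dots,\operatorname{tr}x^n$. Its terms are $c$-modules, and its cohomology is supported on the nilpotent cone. So $H^i\in\mathcal C$. Taking $G$-invariants is exact, so
$$
(H^i)_V=H^i_{\mathfrak m}(\widehat M_V)
$$
as graded spaces.

By (a) and Proposition 4, $H^i=0$ for $i>d-1$. If $H^i\ne0$, then Proposition 4 applied to $H^i$ gives a $V$ for which $\dim_q(H^i)_V$ has a pole of order $d-1$ at $q=1$. By (b), $i\ge d-1$. Thus only $H^{d-1}$ can be nonzero.

Now (c), (11), (10) and (4) give
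$$
\Psi([H^{d-1}])=(-1)^{d-1}\Psi([M])\big|_{q\mapsto q^{-1}}=\Psi(\omega[M]).
$$
Since $\Psi$ is injective, $\omega[M]=[H^{d-1}]$. ∎

**Proof of Theorem (1).** By Proposition 5, the matrix of $\omega$ in the basis $[M_\lambda]$ has nonnegative integer entries. It is its own inverse, so it is a permutation matrix. Write $\omega[M_\lambda]=[M_{\lambda^*}]$.

By (10), $s_{\lambda'}$ occurs in $\omega[M_\lambda]$, and hence $\lambda'\le\lambda^*$. Both $\lambda\mapsto\lambda'$ and $\lambda\mapsto\lambda^*$ are bijections of the same finite poset, so $\lambda^*=\lambda'$ for all $\lambda$.

Suppose $s_\mu$ occurs in $[M_\lambda]$. Then $\mu\le\lambda$. Also $s_{\mu'}$ occurs in $\omega[M_\lambda]=[M_{\lambda'}]$, so $\mu'\le\lambda'$. Transposition reverses dominance, so $\mu=\lambda$.

Therefore $[M_\lambda]=s_\lambda$. By (10) this proves (3), and with it the theorem. ∎
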